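# No Promptly Decaying Stop NLSP below 20 TeV in General Gauge Mediation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can gauge mediation produce a stop NLSP that decays promptly? Kats and Shih found that collider data allowed such a stop down to 150 GeV, and LHC searches have since raised the limit to about 1.3 TeV. We show that electroweak symmetry breaking gives a much stronger constraint in general gauge mediation. At leading-logarithmic order and for $3\le\tan\beta\lesssim20$, the stop cannot be the NLSP unless the messenger scale exceeds about $2\times10^5$ times its mass. This holds for arbitrary complex gaugino masses, tachyonic boundary conditions and any amount of tuning. For perturbative messengers it implies $c\tau\gtrsim2\ {\rm mm}\times({\rm TeV}/m_{\tilde t})$, so a decay within $100\ \mu$m requires $m_{\tilde t}\gtrsim20$ TeV. The limit does not apply to models with direct Higgs–messenger couplings.

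## 1 Introduction

In gauge-mediated supersymmetry breaking the gravitino $\tilde G$ is the lightest superpartner, and collider signatures depend mainly on the identity and lifetime of the next-to-lightest one (NLSP). A stop NLSP is of particular interest because of the stop's role in the hierarchy problem. It decays as

$$\tilde t\to t^{(*)}\tilde G\to W^+b\,\tilde G. \tag{1.1}$$

Kats and Shih [1] motivated this scenario by the freedom available in general gauge mediation (GGM) [2]. Assuming prompt decays, they derived $m_{\tilde t}\gtrsim150$ GeV from the data of 2011. The CMS Run 2 combination for a top quark plus a massless invisible particle reaches 1325 GeV [3].

Here we ask at what masses GGM contains a promptly decaying stop NLSP at all. The GGM sum rules force a stop NLSP to be mostly left-handed. Such a stop is heavier than the left-handed sbottom unless the trilinear coupling $A_t$ is comparable to the heavier stop mass. But $A_t$ must be generated by gaugino loops, which also work against electroweak symmetry breaking (EWSB). These requirements are compatible only after a long period of running, which means a high supersymmetry-breaking scale and a long-lived stop.

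The tension between $A_t$ and EWSB was identified by Knapen, Redigolo and Shih [4]. Knapen and Redigolo [5] found no stop or sbottom NLSP in a scan at a messenger scale of $10^7$ GeV, but left finely tuned regions open. We close those regions for the stop, locate the messenger scale at which a stop NLSP first appears, and derive a limit in the mass–lifetime plane.

We use one-loop renormalization group equations (RGEs) and tree-level mass matrices. Like the analytic treatment in [4], we neglect the bottom and tau Yukawa couplings, as is appropriate for $\tan\beta\lesssim20$. We do not use the measured Higgs mass. The result is a consistency condition on GGM, not a collider limit on the simplified stop–gravitino model.

Section 2 describes the GGM spectrum and the stop decay, and section 3 reviews the existing constraints. We derive the new limit in section 4, discuss corrections and exceptions in section 5, and conclude in section 6. The RGE integrals are worked out in the appendix.

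## 2 The stop NLSP in general gauge mediation

### 2.1 The soft masses

We take the MSSM with a single messenger scale $M$ and no hypercharge $D$-tadpole. At $M$ the $A$-terms vanish, the sfermion masses are flavor universal, $m_{H_u}^2=m_{H_d}^2=m_L^2$, and [2]

$$m_Q^2-2m_U^2+m_D^2-m_L^2+m_E^2=0,\qquad 2m_Q^2-m_U^2-m_D^2-2m_L^2+m_E^2=0. \tag{2.1}$$

The squared masses may have either sign. The gaugino masses $M_i$ and $\mu$ are arbitrary complex numbers. We leave $B_\mu$ free, since fixing it can only shrink the parameter space.

Let $m$ and $m_2$ be the lighter and heavier stop masses. Parameters are evaluated at $Q=m_2$ unless they appear in an RGE or under an integral. We define

$$L=\ln(M/Q),\qquad \zeta=\cot^2\beta,\qquad \hat\mu^2=|\mu|^2+\tfrac12m_Z^2 .$$

Let $t\in[0,L]$ be the logarithm of the running scale in units of $Q$, and set

$$u=\frac{y_t^2}{8\pi^2},\qquad \kappa_i=\frac{c_ig_i^2}{8\pi^2},\qquad c_i=\left(\tfrac{13}{15},3,\tfrac{16}3\right),\qquad \Sigma=m_{H_u}^2+m_{Q_3}^2+m_{U_3}^2 .$$

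With $\kappa=\sum_i\kappa_i$ and $x=u(\Sigma+|A_t|^2)$, the RGEs [6] are

$$u'=u(6u-\kappa),\qquad A_t'=6uA_t+\sum_i\kappa_iM_i,\qquad \Sigma'=6x-2\sum_i\kappa_i|M_i|^2 . \tag{2.2}$$

The hypercharge trace vanishes at $M$ and hence at all scales. Gauge interactions preserve (2.1), so these relations continue to hold for the first generation. In terms of $I=\int_0^Lx\,dt$,

$$m_{H_u}^2=m_L^2-3I,\quad m_{H_d}^2=m_L^2,\quad m_{Q_3}^2=m_{Q_1}^2-I,\quad m_{U_3}^2=m_{U_1}^2-2I. \tag{2.3}$$

The EWSB condition

$$m_{H_d}^2-m_{H_u}^2=\left(m_{H_u}^2+m_{H_d}^2+2\hat\mu^2\right)|\cos2\beta|$$

then becomes

$$3I=(1-\zeta)(m_L^2+\hat\mu^2). \tag{2.4}$$

Adding the two sum rules and using (2.3) and (2.4) fixes the difference of the stop soft masses (compare [4, 7]):

$$m_{Q_3}^2-m_{U_3}^2=m_L^2-\tfrac23m_E^2+\tfrac13(1-\zeta)(m_L^2+\hat\mu^2). \tag{2.5}$$

To find their sum we integrate (2.2) by the standard method [8]. Define

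$$D(t)=e^{-6\int_0^tu},\qquad r=1-D(L),\qquad \langle f\rangle=\frac6r\int_0^LuDf\,dt,\qquad G(t)=\int_0^t\sum_i\kappa_i|M_i|^2 ,$$

so that $\langle1\rangle=1$. With $J(t)=\int_0^tx$ we have $\Sigma(t)=\Sigma(0)+6J-2G$, and therefore

$$(DJ)'=uD\left(\Sigma(0)-2G+|A_t|^2\right).$$

Integrating from $0$ to $L$ gives $\Sigma(0)=\Omega+6I(1-r)/r$, where

$$\Omega=\left\langle 2G-|A_t|^2\right\rangle . \tag{2.6}$$

Together with (2.3) and (2.4), this yields

$$m_{Q_3}^2+m_{U_3}^2=\Omega+C\hat\mu^2+(C-1)m_L^2,\qquad C=(1-\zeta)\left(\frac2r-1\right). \tag{2.7}$$

This is the analytic counterpart of the EWSB relation in [4]. For $M=10^7$ GeV, $Q=3$ TeV and large $\tan\beta$, we have $r\simeq0.29$, so $1/C\simeq0.17$ and $(C-1)/C\simeq0.83$. The corresponding coefficients in [4] are 0.18 and 0.83.

### 2.2 The size of the $A$-term

Because $A_t(L)=0$, both $|A_t|^2$ and $\Omega$ are quadratic forms in the gaugino masses alone. Appendix A shows that, in the range of interest, $\Omega$ is positive and

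$$|A_t|^2\le\eta\,\Omega . \tag{2.8}$$

The coefficient $\eta$ depends only on $L$ and the dimensionless couplings, and is given by (A.2).

We will compare $\eta$ with

$$\delta=1-\frac{m_W^2}{m_t^2}|\cos2\beta| . \tag{2.9}$$

The left–left entry of the stop mass matrix exceeds that of the sbottom matrix by $\delta\,m_t^2$. Table 1 lists both quantities.

| $Q$ (GeV) | $g_1^2,\ g_2^2,\ g_3^2$ | $y_t^2\sin^2\beta$ | $\delta_0$ | $\eta_0(6.5)$ | $\eta_0(10.5)$ | $\eta_0(12.5)$ | $r_0(12.5)$ |
|---|---|---|---|---|---|---|---|
| $10^3$ | 0.22, 0.41, 1.12 | 0.72 | 0.715 | 0.49 | 0.707 | 0.81 | 0.423 |
| $10^4$ | 0.22, 0.39, 0.91 | 0.59 | 0.669 | 0.43 | 0.646 | 0.75 | 0.369 |
| $10^5$ | 0.23, 0.38, 0.76 | 0.50 | 0.620 | 0.39 | 0.597 | 0.70 | 0.327 |
| $10^7$ | 0.24, 0.36, 0.58 | 0.39 | 0.538 | 0.33 | 0.523 | 0.62 | 0.271 |
| $10^9$ | 0.26, 0.33, 0.47 | 0.31 | 0.468 | 0.29 | – | – | – |

*Table 1. Rounded Standard Model running couplings (see, e.g., [9]) and the coefficients obtained from the formulas of appendix A. A subscript 0 denotes the limit $\zeta\to0$, and the arguments are values of $L$. Omitted entries are not needed.*

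### 2.3 The decay process

For $m\gg m_t$ the stop width is [10]

$$\Gamma=\frac{m^5}{16\pi F^2}\left(1-\frac{m_t^2}{m^2}\right)^4, \tag{2.10}$$

where $\sqrt F$ is the total supersymmetry-breaking scale. We call the decay prompt if $c\tau<100\ \mu$m, roughly the distance at which displaced vertices become identifiable [1].

To relate $F$ to the spectrum we introduce an effective messenger number $N$ through

$$|M_i|\le N\,\frac{g_i^2}{16\pi^2}\,\frac FM ,\qquad i=1,2,3. \tag{2.11}$$

This condition is scale independent at one loop.

For messengers with superpotential $(M+\lambda_\alpha X)\Phi_\alpha\tilde\Phi_\alpha$ and Dynkin indices $n_{i\alpha}$, it holds with $N=\max_i\sum_\alpha n_{i\alpha}|\lambda_\alpha|$, because $|F_X|\le F$. Perturbativity up to the unification scale limits the total index to about $150/\ln(M_{\rm GUT}/M)$ [11]. For $|\lambda_\alpha|\le1$ and $M\lesssim5\times10^9$ GeV, the range that matters below, this gives $N\lesssim10$.

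## 3 Overview of existing constraints

### 3.1 Collider searches

For a prompt decay to a top quark and a massless invisible particle, ATLAS excludes stops up to 1.25 TeV [12] and CMS up to 1325 GeV [3]. Near the top mass the gravitino and neutralino decays differ, and this region was examined by Kilic and Tweedie [13].

Liu and Tweedie [14] covered the mass–lifetime plane by recasting Run 1 searches, reaching up to about 1 TeV. Detector-stable stops are now excluded up to 1.47 TeV [15]. We know of no search that excludes a stop NLSP beyond 1.5 TeV.

### 3.2 Studies of the GGM parameter space

Draper, Meade, Reece and Shih [16] showed that a large radiative $A_t$ requires a heavy gluino and a high messenger scale. Ref. [4] derived the weak-scale sum rules and an upper bound on $A_t^2/(m_{Q_3}^2+m_{U_3}^2)$, which is the origin of the idea behind (2.8). After imposing the Higgs mass, it found lower bounds of 1.5–2.5 TeV on the right-handed stop. The left-handed stop could be arbitrarily light.

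Ref. [5] classified the NLSPs in a scan with real parameters, $\tan\beta=20$, $M_1=1$ TeV and stops below about 5 TeV. A stop or sbottom NLSP was always left-handed. It appeared for $M=10^{15}$ GeV, but not for $M=10^7$ GeV apart from very finely tuned regions.

A spectrum with one light stop and everything else heavy is itself finely tuned, so that scan does not settle our question. The step we add is to compare the stop with the sbottom, whose splitting cannot be tuned away.

## 4 Constraints from electroweak symmetry breaking

### 4.1 The mass ordering

Suppose that $\tan\beta\ge3$ and $B\equiv2C-5>0$. Let $\epsilon\ge0$ be any number satisfying

$$\eta+\tfrac12\zeta\le(1+\epsilon)\,\delta . \tag{4.1}$$

We will show that **if the stop is the NLSP, then $\epsilon>0$ and**

$$\frac{m_2^2}{m^2}\ \ge\ \frac B\epsilon+B+1 . \tag{4.2}$$

In particular, there is no stop NLSP of any mass when $\eta+\zeta/2\le\delta$.

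Subtracting $m^2$ from the diagonal entries of the stop mass matrix defines

$$d_L=m_{Q_3}^2+m_t^2-\left(\tfrac12-\tfrac23s_W^2\right)m_Z^2|\cos2\beta|-m^2,$$

$$d_R=m_{U_3}^2+m_t^2-\tfrac23s_W^2m_Z^2|\cos2\beta|-m^2 .$$

The determinant and the trace give

$$d_Ld_R=m_t^2|X_t|^2,\qquad d_L+d_R=m_2^2-m^2, \tag{4.3}$$

where $X_t=A_t-\mu^*\cot\beta$. By (2.8), $|X_t|\le\sqrt{\eta\Omega}+\sqrt\zeta\,\hat\mu$. The Cauchy–Schwarz inequality then gives, for every $\lambda>0$,

$$|X_t|^2\le(\eta+\zeta/\lambda)(\Omega+\lambda\hat\mu^2). \tag{4.4}$$

**Sleptons and charginos.** The sneutrino, the right-handed selectron and the lighter chargino must all be heavier than the stop. The squared mass of the lighter chargino is at most the diagonal entry $|\mu|^2+2m_W^2\cos^2\beta$, which is below $\hat\mu^2$. Hence

$$m_L^2\ge m^2,\qquad m_E^2\ge m^2-s_W^2m_Z^2,\qquad \hat\mu^2\ge m^2 . \tag{4.5}$$

Subtracting (2.5) from (2.7) and inserting the bound on $m_E^2$, we obtain

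$$2d_R\ge\Omega+\left(C-\tfrac73\right)m_L^2+\left(C-\tfrac13\right)\hat\mu^2-\tfrac43m^2+2\left(m_t^2-s_W^2m_Z^2\right).$$

Since $C>5/2$, the coefficients of $m_L^2$ and $\hat\mu^2$ exceed $1/6$ and $13/6$. With (4.5), it follows that $2d_R\ge\Omega+\hat\mu^2$. Combining this with (4.3) and with (4.4) at $\lambda=1$ gives

$$d_L\le2(\eta+\zeta)m_t^2\le\left[2(1+\epsilon)\delta+\zeta\right]m_t^2 . \tag{4.6}$$

Thus $d_L$ is of electroweak size, and a heavy stop NLSP is mostly left-handed.

**The sbottom.** The left–left entry of the sbottom mass matrix is $m^2+d_L-\delta\,m_t^2$. It must be at least $m^2$, so $d_L\ge\delta\,m_t^2$. Using (4.3), and (4.4) at $\lambda=2$,

$$d_R\le\frac{|X_t|^2}{\delta}\le(1+\epsilon)(\Omega+2\hat\mu^2). \tag{4.7}$$

**The trace.** Define

$$Z=\Omega+2\hat\mu^2+2\delta\,m_t^2,\qquad S=(C-2)\hat\mu^2+(C-1)m_L^2-2m^2 .$$

By (4.5), $S\ge Bm^2$. The sum of (4.6) and (4.7) is

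$$d_L+d_R\le(1+\epsilon)Z+\zeta m_t^2 . \tag{4.8}$$

On the other hand, the EWSB relation (2.7) gives

$$d_L+d_R=Z+S+\left(2m_W^2-\tfrac12m_Z^2\right)|\cos2\beta|\ \ge\ Z+S+\zeta m_t^2 . \tag{4.9}$$

The last step uses $m_Z^2<2m_W^2$, $m_W^2>0.28\,m_t^2$ for the running masses, $|\cos2\beta|\ge4/5$ and $\zeta\le1/9$.

Comparing (4.8) and (4.9),

$$\epsilon Z\ge S\ge Bm^2>0 . \tag{4.10}$$

Therefore $\epsilon>0$. Finally, (4.3) and (4.9) give $m_2^2-m^2\ge Z+S\ge(B/\epsilon+B)m^2$, which is (4.2).

### 4.2 The messenger scale

We now insert numbers for $1\ {\rm TeV}\le m\le20$ TeV. The coefficients vary slowly and smoothly, and we interpolate in table 1.

It is enough to check (4.1) at $\zeta=0$. Lowering $\tan\beta$ raises $y_t$, which lowers $\eta$ (appendix A). It also raises $\delta$:

$$\delta=\delta_0+(1-\delta_0)\frac{2\zeta}{1+\zeta}\ \ge\ \delta_0+\tfrac12\zeta .$$

So $\eta_0\le(1+\epsilon)\delta_0$ implies (4.1). For $Q\le10^7$ GeV, table 1 allows the choice

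$$\epsilon=0\quad(L\le L_0),\qquad \epsilon=\frac{L-L_0}{L_0}\quad(L_0<L\le12.5),\qquad L_0=10.5 . \tag{4.11}$$

Since $r=r_0(1+\zeta)$, the coefficient $B$ is smallest at $\tan\beta=3$. For $L\le12.5$ we have $r_0<0.424$, and

$$B\ge\frac{3.2}{r_0}-\frac{61}9>0.76 . \tag{4.12}$$

We claim that a stop NLSP requires

$$M\ \ge\ 2.4\times10^5\,m . \tag{4.13}$$

Suppose otherwise. Then $L<12.4$ and $M<4.8\times10^9$ GeV.

If $Q>10^7$ GeV, then $L<6.2$. The last two rows of table 1 give $\eta_0<\delta_0$, which section 4.1 excludes.

If $Q\le10^7$ GeV, section 4.1 requires $s\equiv L-L_0>0$. Using (4.2) and $e^{2s}/s\ge2e$,

$$\frac{M^2}{m^2}=e^{2L}\frac{m_2^2}{m^2}\ \ge\ e^{2L_0}e^{2s}\left(\frac{BL_0}s+B+1\right)\ \ge\ e^{21}\left(2eBL_0+B+1\right)>5.9\times10^{10}.$$

This contradicts the supposition and establishes (4.13).

### 4.3 The lifetime and the mass limit

The squared mass of the lightest neutralino is at most $|M_1|^2+s_W^2m_Z^2$. A stop NLSP above 1 TeV therefore needs $|M_1|>0.999\,m$. For $Q\le4.8\times10^9$ GeV we have $g_1^2<0.266$, so (2.11) and (4.13) give

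$$NF\ \ge\ \frac{16\pi^2}{g_1^2}|M_1|M\ >\ 1.42\times10^8\,m^2 . \tag{4.14}$$

The same bound holds for larger $Q$, because $M\ge Q$ and $Q/g_1^2(Q)$ increases with $Q$.

We insert this in (2.10), using $16\pi/{\rm TeV}=9.92\times10^{-18}$ m. Throughout $1\ {\rm TeV}\le m\le20$ TeV,

$$\boxed{\ c\tau\ \gtrsim\ 2\ {\rm mm}\times\frac{\rm TeV}{m}\left(\frac{10}N\right)^2\ } \tag{4.15}$$

For $N\le10$ no stop in this range decays promptly. Lighter prompt stops are covered by the searches of section 3.1, so a promptly decaying stop NLSP must have

$$\boxed{\ m_{\tilde t}\ \gtrsim\ 20\ {\rm TeV}\ } \tag{4.16}$$

Equations (4.13), (4.15) and (4.16) are our main results. The assumption $m\ge1$ TeV served only to ensure $Q\ge1$ TeV and to neglect $s_Wm_Z$. The bound (4.13) therefore also applies to the spectrum of [1], with a 150 GeV stop and all other superpartners heavy.

### 4.4 Sharpness of the threshold

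The condition on $\eta$ is essentially optimal at small $\zeta$. To see this, fix $m_L$ and $|\mu|$ at a few times $m$ and scale up three nonzero gaugino masses together. Adjust $m_E^2$ so that the mostly left-handed stop stays at mass $m$.

In the limit $m_Z\ll m\ll m_2$, equations (2.1), (2.5) and (2.7) give

$$d_R\simeq\Omega,\qquad m_E^2\simeq\tfrac32\Omega,\qquad m_D^2\simeq\tfrac12\Omega .$$

The doublet squarks of the first two generations are lifted above the stop by $I$. The only remaining competitor is the sbottom, for which

$$m_{\tilde b_L}^2-m^2\ \to\ m_t^2\left(\frac{|A_t|^2}\Omega-\delta\right). \tag{4.17}$$

Suitable gaugino masses nearly saturate (2.8), as explained in appendix A. With $B_\mu$ free, stop NLSPs therefore do appear once $\eta$ exceeds $\delta$. This happens at $L\simeq11$, or $M\simeq6\times10^4\,m_2$, almost independently of $Q$.

## 5 Other effects and scenarios

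### 5.1 Higher orders

Section 4.1 is exact within the stated approximations. The numerical limit, however, depends exponentially on $L_0$. This subsection estimates its stability and is not a complete higher-order calculation.

An important two-loop contribution to the running of $m_{H_u}^2$ is [17]

$$\frac{64\,g_3^2y_t^2}{(16\pi^2)^2}\left(|M_3|^2-{\rm Re}\,M_3^*A_t\right).$$

It lowers $\Omega$ by $\langle\kappa_3(|M_3|^2-{\rm Re}\,M_3^*A_t)\rangle$. This is an effect of relative order $1/L$, about 10–15% near the threshold. One-loop corrections to the masses and to $y_t$ also shift $\eta/\delta$.

As a test, we raise $\eta/\delta$ by about 20%, which lowers $L_0$ to 8.5. This loss can be offset by a constraint that we have not yet used. Equation (4.14) required only a bino heavier than the stop, whereas near the threshold the gauginos must be much heavier. For $\epsilon\le(B+1)/4$, equations (4.5) and (4.10) give

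$$\Omega\ge\frac S\epsilon-2\hat\mu^2-2m_t^2\ge\left(\frac B\epsilon-2\right)m^2-2m_t^2 . \tag{5.1}$$

In the notation of appendix A, $\Omega\le\sum_iq_i|M_i|^2$, and $\sum_iq_ig_i^4<0.6\,g_3^4$ over the range of table 1. With (2.10) and (2.11),

$$c\tau\ge\frac{16\pi}{m}\left(\frac{16\pi^2}{Ng_3^2}\right)^2\frac{e^{2L}}{0.6}\,\frac{m_2^2}{m^2}\,\frac{\Omega}{m^2}. \tag{5.2}$$

Take $L_0=8.5$, $N=10$ and $\tan\beta=3$, and use the stronger of (5.2) and the bino bound. At $Q=10^4$ and $10^5$ GeV the minimum lies near $L=10$, where $r_0=0.318$ and $0.280$. The resulting bounds are $c\tau\gtrsim0.4$ mm and $0.15$ mm.

A prompt decay then needs $Q>10^5$ GeV, where (5.2) gives $c\tau\gtrsim2.5\ {\rm mm}\times({\rm TeV}/m)$ for $L\le12.5$. Larger $L$ is covered by (4.14). The mass limit thus stays at about 20 TeV under this shift.

The bottom Yukawa coupling enters through $\int y_b^2\,dt/8\pi^2$, which is about 0.01 at $\tan\beta=20$. We have not extended the derivation to much larger $\tan\beta$, or to $\tan\beta<3$.

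### 5.2 Sbottom NLSP

Below the threshold, the construction of section 4.4 produces a sbottom NLSP. The tuned regions left open in [5] therefore exist for the sbottom when $B_\mu$ is free, but not for the stop.

In such spectra the stop is only slightly heavier than the sbottom, and for small $F$ it can decay directly to $t\tilde G$. Our limit does not exclude this possibility. The stop signal would then be accompanied by $\tilde b\to b\tilde G$ at nearly the same mass.

### 5.3 Extensions of gauge mediation

Direct Higgs–messenger couplings [18] can generate $A_t$ at the messenger scale and separate $m_{H_u}^2$ from $m_L^2$. Our derivation then fails. It also does not cover hypercharge $D$-tadpoles, flavor-dependent mediation or widely separated messenger thresholds. In these models one must rely on the direct searches.

Strongly coupled messengers may have $N>10$. This weakens the lifetime bound but leaves (4.2) and (4.13) unchanged.

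## 6 Conclusions

In GGM a stop NLSP needs a large $A$-term to be lighter than the sbottom. EWSB permits such an $A$-term only after about eleven $e$-folds of running. At leading-logarithmic order and for $3\le\tan\beta\lesssim20$, this forces the messenger scale above $2.4\times10^5\,m_{\tilde t}$. With perturbative messengers, a promptly decaying stop NLSP must then be heavier than about 20 TeV, compared with 150 GeV in [1] and about 1.3 TeV from direct searches.

Under these assumptions, every stop NLSP that the LHC can produce is displaced or detector-stable. Searches for displaced top quarks with missing momentum, and for $R$-hadrons, are the relevant tests. The observation of a promptly decaying stop NLSP would point to interactions beyond perturbative GGM.

## A The bound on the $A$-term

### A.1 Derivation

The solution of (2.2) with $A_t(L)=0$ is $A_t(t)=-\sum_ih_i(t)M_i$, where

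$$h_i(t)=\kappa_i(0)\int_t^L\frac{D(t')}{D(t)}z_i^2(t')\,dt',\qquad z_i(t)=\frac1{1-b_ig_i^2t/8\pi^2},\qquad b_i=\left(\tfrac{33}5,1,-3\right).$$

Here $M_i$ and $g_i$ are taken at $Q$, and $z_i$ is the common running factor of $M_i$ and $g_i^2$. Similarly, $2\langle G\rangle=\sum_iq_i|M_i|^2$ with $q_i=2\kappa_i(0)\langle\int_0^tz_i^3\rangle>0$.

For arbitrary complex $M_i$, the Cauchy–Schwarz inequality gives

$$|A_t(t)|^2\le2\langle G\rangle\sum_i\frac{h_i(t)^2}{q_i}. \tag{A.1}$$

Averaging over $t$ yields $\Omega\ge2\langle G\rangle\left(1-\sum_ip_i/q_i\right)$, with $p_i=\langle h_i^2\rangle$. The sum is below 0.3 throughout table 1, so $\Omega$ is positive. Applying (A.1) at $t=0$ proves (2.8) with

$$\eta=\frac{\sum_ih_i(0)^2/q_i}{1-\sum_ip_i/q_i}. \tag{A.2}$$

Equality would hold for $M_i\propto h_i(0)/q_i$ if the three functions $h_i(t)$ were proportional. All three fall almost linearly to zero at $t=L$, so the bound is nearly saturated.

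The first equation of (2.2) implies $uD=u(0)E$, where

$$E(t)=e^{-\int_0^t\kappa}=\prod_iz_i^{-c_i/b_i},\qquad r=6u(0)\int_0^LE\,dt . \tag{A.3}$$

The averaging weight $w=E/\int_0^LE$ and the $q_i$ are thus independent of $y_t$, while $r\propto y_t^2$. Each $h_i(t)$ decreases as $y_t$ grows, and hence so does $\eta$.

### A.2 Evaluation

Let $\bar z_i=z_i(L)$ and $k_i=\kappa_i(0)L\bar z_i$. Introduce

$$\xi_i=\frac{t\,z_i(t)}{L\bar z_i}\in[0,1],\qquad \sigma_i=1-\xi_i .$$

Then $\kappa_i(0)z_i^2dt=k_i\,d\xi_i$ and $z_i=1-(1-\bar z_i)\xi_i$.

Since $D'=-rw$, an integration by parts gives $h_i=k_i(\sigma_i-rY_i/D)$, with $Y_i=\int_t^Lw\sigma_i$. Consequently $wh_i^2=k_i^2\left[w\sigma_i^2+r(Y_i^2/D)'\right]$. We obtain the exact expressions

$$h_i(0)=k_i\left(1-r\langle\sigma_i\rangle\right),\qquad p_i=k_i^2\left(\langle\sigma_i^2\rangle-r\langle\sigma_i\rangle^2\right),\qquad q_i=k_i\left(2\langle\xi_i\rangle-(1-\bar z_i)\langle\xi_i^2\rangle\right). \tag{A.4}$$

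The density of $\xi_i$ is proportional to $E/z_i^2$. Its logarithm is nearly linear in $\xi_i$ and falls by $\Delta_i=\ln[\bar z_i^2/E(L)]$ across the interval. Hence

$$\langle\xi_i\rangle\simeq\frac12-\frac{\Delta_i}{12},\qquad \langle\xi_i^2\rangle\simeq\frac13-\frac{\Delta_i}{12},\qquad r\simeq u(0)L\left[1+4E(L/2)+E(L)\right], \tag{A.5}$$

where the last expression is Simpson's rule. The omitted terms in the moments are $\Delta_i^2/360$, $\Delta_i^3/720$ and a comparable curvature term. They change $\eta$ by less than 0.5%.

As an example, take $Q=10^4$ GeV and $L=10.5$, for which $r_0=0.329$:

| $i$ | $\bar z_i$ | $\Delta_i$ | $k_i$ | $h_i(0)$ | $q_i$ | $p_i$ |
|---|---|---|---|---|---|---|
| 1 | 1.239 | 1.168 | 0.0314 | 0.0253 | 0.0271 | 0.0003 |
| 2 | 1.055 | 0.845 | 0.1641 | 0.1333 | 0.1434 | 0.0080 |
| 3 | 0.734 | 0.119 | 0.4735 | 0.3941 | 0.4234 | 0.0578 |

Equation (A.2) gives $\eta_0=0.514/(1-0.204)=0.646$. The other entries of table 1 follow from the same formulas.
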